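\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Facts}[Th]{Facts}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Nota}[Th]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of Goto's theorem on $F_C$]
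{A short proof of Goto's theorem on the monodromy of
Lauricella's hypergeometric function $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto proved that the circuit transformation of Lauricella's system $E_C$
around the non-coordinate component of its singular locus is a reflection,
and described both eigenspaces by real chambers in a twisted homology group.
We give a short proof of the whole theorem. It uses products of $m$ paths,
each made of two rays and an arc of the unit circle. Every chamber in the
theorem is a combination of at most three such products, and every
intersection number that we evaluate geometrically comes from at most one point.
\end{abstract}
\maketitle

\section{Introduction}

Let $a,b,c_1,\ldots,c_m$ be complex parameters. Lauricella's series
\[
F_C(a,b,c;x)=\sum_{n_1,\ldots,n_m\geq 0}
\frac{(a)_{n_1+\cdots+n_m}(b)_{n_1+\cdots+n_m}}
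{(c_1)_{n_1}\cdots(c_m)_{n_m}\,n_1!\cdots n_m!}\,x_1^{n_1}\cdots x_m^{n_m}
\]
solves a system $E_C(a,b,c)$ of differential equations of rank $2^m$.
By \cite{HT}, the nonsingular points of this system form the set
\[
X:=\{x\in\C^m \mid x_1\cdots x_m R(x)\neq 0\},\qquad
R(x):=\prod_{\vep\in\{\pm1\}^m}\Bigl(1+\sum_{k=1}^m\vep_k\sqrt{x_k}\Bigr).
\]
The circuit transformations $\CM_1,\ldots,\CM_m$ around the coordinate
hyperplanes can be read from series solutions. The difficult one is the
transformation $\CM_0$ around $(R(x)=0)$.

For $m=2$, the monodromy was found by Takano \cite{Takano} and Kaneko
\cite{Kaneko}, and was treated with intersection forms in \cite{GM}.
The general case is due to Goto \cite{G}. His main theorem
(Theorem \ref{main} below) concerns $2^m$ real chambers $D_I$,
$I\subset\{1,\ldots,m\}$, regarded as twisted cycles. It says that $\CM_0$
is a reflection with root $D_{1\cdots m}$, and that the other chambers span
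its fixed hyperplane, which is the orthogonal complement of the root.
The proof in \cite{G} starts from the cycles $\Delta_I$ that correspond to
the series solutions \cite{G-FC}. It evaluates the intersection numbers of
all the $\Delta_I$ with all the chambers, computes the determinant of the
resulting matrix by repeated column operations, and finds the special
eigenvalue with the Morse lemma and a local model.

Matsumoto \cite{Matsumoto} later gave a simple derivation of the circuit
matrices, but he takes from \cite{G} the fact that $\CM_0$ is a reflection.
The generalization to rank $p^m$ in \cite{KMOT} leaves the corresponding fact
to a subsequent paper, and the applications in \cite{GM-irr} and
\cite{Banana} build on \cite{G}. We know of no second proof of the theorem
for general $m$.

In this paper, we prove it by deforming real orthants. We introduce cycles
$\Si_n$ $(n\in\Z^m)$ that are products of paths, and on which
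$\CM_1,\ldots,\CM_m$ act by shifting $n$. An orthant can be made into a cycle
in four ways, and each of the four is a multiple of some $\Si_n$. This
expresses each chamber by at most three of the $\Si_n$, in a form that is
already triangular. The reflection formula then follows from the fact that
$D_{1\cdots m}$ is empty on the other side of $(R(x)=0)$. The cycles
$\Delta_I$, the determinant and the local analysis at the singular point are
not needed. We share with \cite{G} only the general framework recalled in
Section \ref{sec-homology}.

Several of our devices have classical sources. The paths are the contours of
Schl\"afli and Sommerfeld for Bessel functions \cite[Chapter VI]{Watson}.
Relations among chambers obtained by pushing a real domain into the complex
domain go back to Aomoto \cite{Aomoto} in the case of hyperplanes, and rotated
orthants are the cycles of Euler--Mellin integrals \cite{BFP}. A basis made
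of monodromy translates of one integral appears in the Mellin--Barnes method
of Beukers \cite{Beukers}, although his kind of basis does not exist for
$F_C$ with $m=2$. Formula \eqref{reflection} is of Picard--Lefschetz type
(cf.\ \cite{Pham}), but we prove it directly.

We always assume the irreducibility condition of \cite{HT}:
\begin{equation}\label{irr}
a-\sum_{i\in I}c_i\notin\Z,\qquad b-\sum_{i\in I}c_i\notin\Z
\qquad(I\subset\{1,\ldots,m\}).
\end{equation}
The hypotheses of Theorem \ref{main} are those of \cite[Remark 7.6]{G},
except that we do not need $c_k\notin\Z$.

\section{Twisted homology groups and local systems}\label{sec-homology}

This section fixes the setting in which the theorem is stated.

\begin{Nota}
The index $k$ runs over $[m]:=\{1,\ldots,m\}$. For $I\subset[m]$, let
$e_I\in\Z^m$ be the sum of the unit vectors $e_i$ $(i\in I)$, and put
$\one:=e_{[m]}$. We write
\begin{gather*}
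\al:=e^{2\pi\ii a},\quad \be:=e^{2\pi\ii b},\quad \ga_k:=e^{2\pi\ii c_k},\quad
\ga_I:=\prod_{i\in I}\ga_i,\quad A:=\sum_k c_k-a-m+1,\\
\mu:=e^{2\pi\ii A}=\ga_{[m]}\al^{-1},\quad \nu:=\be^{-1},\quad
\kappa:=(1-\mu)(1-\nu),\quad \la:=(-1)^{m-1}\mu\nu .
\end{gather*}
Condition \eqref{irr} gives $\kappa\neq0$.
\end{Nota}

The Euler integral for $F_C$ is attached to the multivalued function
\[
u_x(t):=\prod_k t_k^{1-c_k}\cdot v^{A}\,w^{-b},\qquad
v:=1-\sum_k t_k,\quad w:=1-\sum_k\frac{x_k}{t_k},
\]
on $T_x:=\{t\in(\C^\times)^m\mid vw\neq0\}$. (In \cite{G}, the letter $w$
denotes $t_1\cdots t_m$ times our $w$.) Put
$\FX:=\{(t,x)\mid x\in X,\ t\in T_x\}$. Let $H_m(T_x,u_x)$ and
$H^{lf}_m(T_x,u_x)$ be the homology groups of finite and of locally finite
chains loaded with branches of $u_x$.

\begin{Facts}[cf.\ \cite{AK}, {\cite[Section 5]{G-FC}}]\label{facts}\leavevmode
\begin{enumerate}[{\rm(i)}]
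\item The projection $\FX\to X$ is a locally trivial fibration.
\item The natural maps $H_m(T_x,u_x^{\pm1})\to H_m^{lf}(T_x,u_x^{\pm1})$ are bijective.
\item $\dim H_m(T_x,u_x)=2^m$.
\end{enumerate}
\end{Facts}

These facts also underlie \cite{G}. In Appendix \ref{app}, we verify that they
hold under \eqref{irr} alone. We identify the two groups in (ii). A finite
cycle that represents a locally finite one is called its regularization.
By (i), the groups form a local system on $X$, so classes can be transported
along paths. If no $c_k$ is an integer, integration identifies this local
system with that of the solutions to $E_C(a,b,c)$ \cite{G-FC}; we do not use this.

The intersection form $I_h$ pairs $H_m^{lf}(T_x,u_x)$ with
$H_m(T_x,u_x^{-1})$; see \cite{AK}, \cite{KY}. For cycles that meet
transversally, it is the sum over the common points of the local intersection
sign times the values of the two branches. We choose the overall sign so that
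the local sign for two products of curves is the product of the $m$ planar
signs. Theorem \ref{main} does not depend on this choice.

\section{Twisted cycles given by products of paths}\label{sec-cycles}

We only need points of the form $x=p^{-2}(z_1,\ldots,z_m)$ with $|z_k|=1$ and
$\re p>m-1$. Such a point lies in $X$ if $\re p>m$, and also if $z=\one$ and
$p\neq m$. We take $z=\one$ unless we say otherwise. In the coordinates
$s:=pt$, we have $u_x=p^{a+b-1}U$, where
\[
U:=\prod_k s_k^{1-c_k}\cdot f^{A}g^{-b},\qquad
f:=pv=p-\sum_k s_k,\quad g:=pw=p-\sum_k\frac{z_k}{s_k}.
\]
The factor $p^{a+b-1}$ is single-valued for $\re p>0$, so we work with $U$ in
place of $u_x$.

For $\phi,\psi\in\R$, let $\si(\phi,\psi):\R\to\C^\times$ be the path on which
$\log s$ runs along the broken line
\[
-\infty+\ii\phi\ \longrightarrow\ \ii\phi\ \longrightarrow\ \ii\psi
\ \longrightarrow\ +\infty+\ii\psi
\]
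with unit speed, passing $\ii\phi$ at time $0$. It consists of an inner ray,
an arc of the unit circle and an outer ray. Powers of $s$ on the path are
defined by this value of $\log s$. A product
$\si=\prod_k\si(\phi_k,\psi_k)$ is a proper map $\R^m\to(\C^\times)^m$.

Let $\Pi_0$, $\Pi_+$, $\Pi_-$ be the closed right, upper and lower half-planes.
On their nonzero points we take the argument in $[-\pi/2,\pi/2]$, $[0,\pi]$,
$[-\pi,0]$, respectively.

\begin{Def}
Let $\vep,\eta\in\{0,+,-\}$. A product $\si$ has \emph{type} $(\vep,\eta)$ at
$x$ if $f\circ\si$ takes its values in $\Pi_\vep$ and $g\circ\si$ takes its
values in $\Pi_\eta$. The above arguments then give a continuous branch of $U$
on the open set $\si^{-1}(T_x)\subset\R^m$, which $\si$ maps properly to $T_x$.
We denote the resulting class in $H_m^{lf}(T_x,u_x)$ by $[\si]^{\vep\eta}$.
\end{Def}

Two rules follow at once. If $\si$ has both types $(0,0)$ and $(\vep,\eta)$,
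then $[\si]^{00}=[\si]^{\vep\eta}$, because the arguments agree on
$\Pi_0\cap\Pi_\pm$. Adding $2\pi$ to both $\phi_k$ and $\psi_k$ multiplies the
class by $\ga_k^{-1}$.

\begin{Lem}\label{deform}
Let $p$, $z$ and the angles $\phi_k,\psi_k$ depend continuously on
$\theta\in[0,1]$. Suppose that $x_\theta\in X$ and that $\si_\theta$ has type
$(\vep,\eta)$ at $x_\theta$ for all $\theta$. Then transport along $x_\theta$
sends $[\si_0]^{\vep\eta}$ to $[\si_1]^{\vep\eta}$.
\end{Lem}

\begin{proof}
The pull-back $\mathcal T\to[0,1]$ of $\FX$ is a trivial bundle. Hence the
inclusions of its two end fibers induce isomorphisms on $H_m^{lf}$, and
transport is the first followed by the inverse of the second. The open subset
of $\R^m\times[0,1]$ on which $fg\neq0$ maps properly to $\mathcal T$ and
carries a continuous branch of $U$. It is a locally finite twisted chain whose
boundary is the difference of the two cycles.
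\end{proof}

We use two families of cycles. For $n\in\Z^m$, put
\[
\Si_n:=\Bigl[\prod_k\si\bigl((2n_k-1)\pi,-\pi\bigr)\Bigr]^{00}.
\]
Each factor lies in the union of the unit circle and the negative real axis.
So $\re s_k\leq1$ and $\re(1/s_k)\leq1$, and both are negative if $n_k=0$.
Therefore $\Si_n$ is defined, with $\re f>0$ and $\re g>0$ on it,
\begin{equation}\label{range}
\text{for $\re p>m$, and for $\re p>m-1$, $p\neq m$, if some $n_k$ is $0$.}
\end{equation}
For real $p$ and $I\subset[m]$, the functions $f$ and $g$ are real on the
orthant $\{s_i>0\ (i\in I),\ s_j<0\ (j\notin I)\}$. This orthant thus gives
four classes
\[
O_I^{\vep\eta}:=\Bigl[\prod_{i\in I}\si(0,0)\times
\prod_{j\notin I}\si(-\pi,-\pi)\Bigr]^{\vep\eta}\qquad(\vep,\eta\in\{+,-\}),
\]
where the factors are placed in the order of their indices.

\section{Monodromy representation}\label{sec-monodromy}

The base point is $\dot x:=\frac1{2m^2}\one$, which corresponds to
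$p=\dot p:=\sqrt2\,m$. Put $V:=H_m(T_{\dot x},u_{\dot x})$. On the loop
$\rho_k$, the coordinate $x_k$ is multiplied by $e^{\ii\theta}$
$(0\leq\theta\leq2\pi)$ and the others are fixed. The loop $\rho_0$ lies in the
line $\C\one$. It follows the real segment from $\dot x$ to a point near
$\frac1{m^2}\one$, makes a small positive turn around $\frac1{m^2}\one$, and
comes back. Let $\CM_i\in GL(V)$ be the transport along $\rho_i$ $(0\leq i\leq m)$.

\begin{Prop}\label{shift}
We have $\CM_k(\Si_n)=\Si_{n+e_k}$ for $1\leq k\leq m$ and $n\in\Z^m$.
\end{Prop}

\begin{proof}
On $\rho_k$ we have $p=\dot p$ and $z_k=e^{\ii\theta}$. Replace the $k$-th
factor of $\Si_n$ by $\si((2n_k-1)\pi+\theta,-\pi)$. At every point of this
path, each of $s_k$ and $z_k/s_k$ is negative or has modulus at most $1$.
So the type $(0,0)$ is preserved, and Lemma \ref{deform} applies.
\end{proof}

The chambers of \cite{G} are the following subsets of $\R^m\cap T_{\dot x}$:
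\begin{align*}
D_{1\cdots m}&:=\{t_1,\ldots,t_m>0,\ v>0,\ w>0\},\qquad
D_\emptyset:=\{t_1,\ldots,t_m<0\},\\
D_I&:=\{t_i>0\ (i\in I),\ t_j<0\ (j\notin I),\ v>0,\ w<0\}
\qquad(\emptyset\neq I\subsetneq[m]).
\end{align*}
We orient them as open subsets of $\R^m$. Each of $t_k$, $v$, $w$ is given the
argument $0$ where it is positive and $-\pi$ where it is negative. This is the
branch used in \cite{G}, and it makes the chambers elements of $V$. Let
$D_{1\cdots m}^\vee$ be the first chamber loaded with $u_{\dot x}^{-1}$, and put
\[
\ell(\de):=I_h(\de,D_{1\cdots m}^\vee)\qquad(\de\in V).
\]

\begin{Th}[Goto {\cite[Theorem 5.6]{G}}]\label{main}
In addition to \eqref{irr}, assume
\[
a-\sum_kc_k\notin\tfrac12\Z,\qquad a+b-\sum_kc_k+\frac{m+1}2\notin\Z,
\]
that is, $\mu\neq\pm1$ and $\la\neq1$. Then $\CM_0$ has exactly two eigenvalues,
$\la=(-1)^{m-1}\ga_1\cdots\ga_m\al^{-1}\be^{-1}$ and $1$. Their eigenspaces
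$W_0$ and $W_1$ have dimensions $1$ and $2^m-1$, and
\[
W_0=\C D_{1\cdots m},\qquad
W_1=\bigoplus_{I\subsetneq[m]}\C D_I
=\{\de\in V\mid I_h(\de,D_{1\cdots m}^\vee)=0\}.
\]
\end{Th}

\section{Proof of the main theorem}\label{sec-proof}

We begin with the values of $\ell$ on the cycles $\Si_n$. Next we express the
chambers by these cycles, and deduce that the $D_I$ with $I\neq[m]$ form a
basis of $\ker\ell$. The action of $\CM_0$ is determined last.

\subsection{Intersection numbers}

\begin{Lem}\label{intersection}
If some $n_k$ is $0$, then $\ell(\Si_n)=0$. If $n\in\{1,-1\}^m$, then
$\ell(\Si_n)=\prod_{k:\,n_k=-1}(-\ga_k)$.
\end{Lem}

\begin{proof}
We have $1/\dot p<s_k<\dot p$ on $D_{1\cdots m}$. So its boundary is a compact
subset of the divisor $(fg=0)$ of $(\C^\times)^m$, which has normal crossings
(see Appendix \ref{app}). The usual regularization, by small circles around
$(f=0)$ and $(g=0)$ \cite[Section 3.2]{AK}, changes $D^\vee_{1\cdots m}$ only
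in an arbitrarily small neighborhood of this boundary. The support of $\Si_n$
is closed in $(\C^\times)^m$ and does not meet $(fg=0)$. Hence only the points
of $\Si_n$ in the chamber itself contribute.

If $n_k=0$, then $s_k<0$ on $\Si_n$, and there is no such point. If
$n\in\{1,-1\}^m$, the only one is $s=\one$. For $n_k=1$, the $k$-th path
crosses the positive axis downward with $\arg s_k=0$, and contributes $1$.
For $n_k=-1$, it crosses upward with $\arg s_k=-2\pi$, and contributes
$-e^{-2\pi\ii(1-c_k)}=-\ga_k$.
\end{proof}

\subsection{Expressions of the chambers}

\begin{Lem}\label{orthant}
Let $I\subset[m]$.
\begin{enumerate}[{\rm(i)}]
\item For real $p>m-1$, $p\neq m$, we have $O_I^{+-}=\Si_0$ and
$O_I^{-+}=\ga_I^{-1}\Si_0$.
\item For $p=\dot p$, we have $O_I^{++}=\Si_{e_I}$ and
$O_I^{--}=\ga_I^{-1}\Si_{-e_I}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We apply Lemma \ref{deform}, moving the factors with indices in $I$
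simultaneously as $\theta$ goes from $0$ to $\pi$.

(i) On the ray $\si(-\theta,-\theta)$ we have $\im s\leq0\leq\im(1/s)$. So
these rays preserve the type $(+,-)$, and they lead to $\Si_0$. Likewise the
rays $\si(\theta,\theta)$ preserve the type $(-,+)$, and lead to $\ga_I^{-1}\Si_0$.

(ii) First move $p$ vertically to $\dot p+m\ii$, keeping the orthant fixed.
Then deform the factors through the paths $\si(\theta,-\theta)$. On these
paths, each of $s$ and $1/s$ lies in $\Pi_-$ or in the closed unit disc, so its
imaginary part is at most $1$. Thus both steps preserve the type $(+,+)$.
We arrive at the product that defines $\Si_{e_I}$. By \eqref{range}, it also
has type $(0,0)$, and keeps this type while $p$ returns vertically to $\dot p$.
Since $p$ has retraced its path, $O_I^{++}=\Si_{e_I}$. For the type $(-,-)$,
use $\dot p-m\ii$ and $\si(-\theta,\theta)$. The final factors $\si(-\pi,\pi)$
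arise from $\si(-3\pi,-\pi)$ by adding $2\pi$ to both angles, so we obtain
$\ga_I^{-1}\Si_{-e_I}$.
\end{proof}

Let $p$ be as in (i). The cycle $O_I^{--}$ is the sum of four parts, according
to the signs of $f$ and $g$. Let $P_I$ be the part where $f>0$, $g>0$, and
$Q_I$ the part where $f>0$, $g<0$. Changing the first superscript from $-$ to
$+$ multiplies the parts with $f<0$ by $\mu$. Changing the second multiplies
the parts with $g<0$ by $\nu$. Hence
\[
O_I^{++}-\mu O_I^{-+}=(1-\mu)(P_I+\nu Q_I),\qquad
O_I^{+-}-\mu O_I^{--}=(1-\mu)(P_I+Q_I).
\]
Solving for $P_I$ and $Q_I$ and using Lemma \ref{orthant} (i), we get
\begin{align}
\kappa P_I&=O_I^{++}-(\nu+\mu\ga_I^{-1})\Si_0+\mu\nu\,O_I^{--},\label{P}\\
-\kappa Q_I&=O_I^{++}-(1+\mu\ga_I^{-1})\Si_0+\mu\,O_I^{--}.\notag
\end{align}
Now let $p=\dot p$. As the rays are oriented away from $0$, we have
$\Si_0=(-1)^mD_\emptyset$, $P_{[m]}=D_{1\cdots m}$, and $Q_I=(-1)^{m-|I|}D_I$
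for $\emptyset\neq I\subsetneq[m]$. By Lemma \ref{orthant} (ii), it follows that
\begin{align}
\kappa D_{1\cdots m}
&=\Si_{\one}-(\al^{-1}+\be^{-1})\Si_0+\al^{-1}\be^{-1}\Si_{-\one},\label{Dtop}\\
(-1)^{m-|I|+1}\kappa D_I
&=\Si_{e_I}-(1+\mu\ga_I^{-1})\Si_0+\mu\ga_I^{-1}\Si_{-e_I}
\qquad(\emptyset\neq I\subsetneq[m]).\label{DI}
\end{align}

\subsection{Linear independence}

\begin{Prop}\label{basis}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item The cycles $\Si_{e_I}$ $(I\subset[m])$ form a basis of $V$, and those
with $I\neq[m]$ form a basis of $\ker\ell$.
\item If $\mu\neq\pm1$, the chambers $D_I$ $(I\subsetneq[m])$ also form a basis
of $\ker\ell$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $K\subset[m]$, consider the linear form
$\ell_K:=\ell\circ\prod_{j\notin K}(-\ga_j\CM_j)^{-1}$. Proposition \ref{shift} gives
\[
\ell_K(\Si_n)=\prod_{j\notin K}(-\ga_j)^{-1}\cdot\ell(\Si_{n+e_K-\one}).
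\]
The vector $e_I+e_K-\one$ has a zero entry if $K\neq I$, and $-e_I+e_K-\one$
has a zero entry if $K\not\subset I$. For $K=I$, the first has the entry $1$
on $I$ and $-1$ elsewhere, and the second is $-\one$. So
Lemma \ref{intersection} yields
\[
\ell_K(\Si_{e_I})=\begin{cases}1&(K=I),\\0&(K\neq I),\end{cases}\qquad
\ell_K(\Si_{-e_I})=\begin{cases}(-1)^{|I|}\ga_I&(K=I),\\0&(K\not\subset I).\end{cases}
\]
Since $\dim V=2^m$, the first formula shows that $\{\Si_{e_I}\}$ is a basis,
with dual basis $\{\ell_K\}$. As $\ell=\ell_{[m]}$, this proves (i).
The second formula and \eqref{DI} show that
\[
(-1)^{m-|I|+1}\kappa D_I\in
\bigl(1+(-1)^{|I|}\mu\bigr)\Si_{e_I}+\sum_{K\subsetneq I}\C\,\Si_{e_K}
\qquad(\emptyset\neq I\subsetneq[m]).
\]
Together with $D_\emptyset=(-1)^m\Si_0$, this is a triangular system with
nonzero diagonal entries, which proves (ii).
\end{proof}

\subsection{The eigenspaces of $\CM_0$}

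The next formula is \cite[Corollary 5.9]{G}, where it is deduced from the main
theorem. We prove it first, assuming only \eqref{irr}.

\begin{Prop}\label{prop-reflection}
For every $\de\in V$, we have
\begin{equation}\label{reflection}
\CM_0(\de)=\de-\kappa\,\ell(\de)\,D_{1\cdots m}.
\end{equation}
\end{Prop}

\begin{proof}
In the coordinate $p$, the loop $\rho_0$ winds once positively around $m$
inside the half-plane $\re p>m-1$. If $I\neq[m]$, then by \eqref{range} and
Lemma \ref{deform} the cycle $\Si_{e_I}$ is transported along it with no change
of its paths. Hence $\CM_0$ is the identity on $\ker\ell$. Since
$\ell(\Si_\one)=1$, it remains to prove \eqref{reflection} for
$\de=\Si_\one=O^{++}_{[m]}$. We omit the subscript $[m]$.

Put $p':=m-\frac12$, and let $\tau_+$ and $\tau_-$ be the transports from
$\dot p$ to $p'$ along the upper and lower semicircles. Then
$\CM_0=\tau_-^{-1}\tau_+$. Mark the classes at $p'$ with a prime. The positive
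orthant has type $(+,+)$ when $\im p\geq0$ and type $(-,-)$ when $\im p\leq0$,
so Lemma \ref{deform} gives
\[
\tau_+O^{++}=(O^{++})',\qquad \tau_-O^{--}=(O^{--})',\qquad \tau_-\Si_0=\Si_0'.
\]
On the positive orthant, $f+g=2p-\sum_k(s_k+s_k^{-1})\leq2(p-m)$. Thus the part
where $f>0$ and $g>0$ is empty at $p'$, and the left-hand side of \eqref{P}
vanishes there. We apply $\tau_-^{-1}$ to \eqref{P} at $p'$, and compare the
result with \eqref{P} at $\dot p$:
\begin{align*}
0&=\CM_0(O^{++})-(\al^{-1}+\be^{-1})\Si_0+\mu\nu\,O^{--},\\
\kappa D_{1\cdots m}&=O^{++}-(\al^{-1}+\be^{-1})\Si_0+\mu\nu\,O^{--}.
\end{align*}
Subtracting, we obtain $\CM_0(O^{++})=O^{++}-\kappa D_{1\cdots m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Dtop} and Lemma \ref{intersection},
\[
\kappa\,\ell(D_{1\cdots m})=1+(-1)^m\ga_{[m]}\al^{-1}\be^{-1}=1-\la\neq0 .
\]
Hence $D_{1\cdots m}\neq 0$ and $V=\C D_{1\cdots m}\oplus\ker\ell$. By
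\eqref{reflection}, $\CM_0$ acts as $\la$ on the first summand and as $1$ on
the second. By Proposition \ref{basis} (ii), the second summand has the basis
$\{D_I\}_{I\subsetneq[m]}$.
\end{proof}

\appendix
\section{The local system}\label{app}

We check Facts \ref{facts} under \eqref{irr} by the standard compactification
argument. Write $t_k=\xi_k/\xi_0$. Let $Y$ be the permutohedral variety,
obtained from $\mathbb P^m$ by blowing up the coordinate subspaces in order of
increasing dimension. It has one chart $\C^m$ for each ordering
$(i_0,\ldots,i_m)$ of $\{0,\ldots,m\}$, with coordinates
$y_r=\xi_{i_r}/\xi_{i_{r-1}}$. In this chart, the closures of $(v=0)$ and
$(w=0)$ are defined by polynomials
\[
a_0+a_1y_1+a_2y_1y_2+\cdots+a_my_1\cdots y_m,\qquad
b_0+b_1y_m+b_2y_my_{m-1}+\cdots+b_my_m\cdots y_1,
\]
all of whose coefficients are nonzero for $x\in X$.

Consider a boundary stratum, and let $y_r$ and $y_{r'}$ be the first and the
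last coordinate that vanish on it. There the first polynomial involves only
$y_1,\ldots,y_{r-1}$ and the second only $y_{r'+1},\ldots,y_m$. Each is affine
linear in suitable monomial coordinates. So their zero sets in the stratum are
smooth and transversal. In the open torus, $(v=0)$ and $(w=0)$ are smooth too.
At a point of tangency, $x_k/t_k^2$ is independent of $k$, and $v=w=0$ forces
it to be $1$; then $\sum_kt_k=1$ gives $R(x)=0$. Therefore $(Y\times X)-\FX$
has normal crossings relative to $X$, and (i) follows from Thom's first isotopy
lemma.

For each nonempty $I\subset[m]$, there is a boundary divisor of $Y$ on which
the $t_i$ $(i\in I)$ tend to $0$, and one on which they tend to $\infty$. These
are all the boundary divisors. Modulo $\Z$, the exponents of $u_x$ along them
are $b-\sum_{i\in I}c_i$ and $a-\sum_{j\notin I}c_j$. The exponents along
$(v=0)$ and $(w=0)$ are $A$ and $-b$. By \eqref{irr}, none of these is an
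integer. Let $j:T_x\to Y$ be the inclusion and $\mathcal L$ the local system of
$u_x^{\pm1}$. The K\"unneth formula shows that $Rj_*\mathcal L$ has zero stalks
on $Y-T_x$, so $j_!\mathcal L=Rj_*\mathcal L$. By Poincar\'e duality,
$H_q\to H_q^{lf}$ is bijective for all $q$, which gives (ii).

Since $T_x$ is smooth and affine, $H_q=0$ for $q>m$ and $H^{lf}_q=0$ for $q<m$.
Hence $\dim H_m=(-1)^m\chi(T_x)$. Finally, $\chi(T_x)=(-2)^m$ for generic $x$ by
\cite[proof of Proposition 5.1]{G-FC}, and so for all $x\in X$ by (i). This
gives (iii).

\end{document}
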